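# Stock-based Thresholds Are Near-Optimal for Reusable Resources on Every Instance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the allocation of $K$ reusable units to Poisson arrivals, with arbitrary valuation and usage-time distributions. An optimal policy generally has to track how long each unit has been in use, while a stock-based threshold policy looks only at the number of free units. We prove that any policy leaving $x$ units idle on average earns at most $1+(2x+1)/K$ times the best stock-based reward. This holds even if the policy is told each usage time upon admission.

Consequently, in a large market with binding capacity, the loss of stock-based thresholds against the fluid bound is at most $3+\varepsilon$ times the least possible loss, plus a constant. For smooth demand, the factor improves to $2^{2/3}$. If usage times also have a mildly regular density and are not revealed in advance, the factor is $1$. The optimal loss is then $(2.338\ldots+o(1))(2\sigma p^2K)^{1/3}$, where $p$ and $-\sigma$ are the slope and curvature of the reward function. In particular, its leading term does not depend on the usage distribution.

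## 1. Introduction

Rental cars, cloud servers and hospital beds are reusable: an accepted customer holds a unit for a random time and then returns it. The classical model is the Erlang loss system with admission control. A seller owns $K$ units, customers arrive by a Poisson process, and each must be accepted or turned away immediately.

When usage times are exponential, an optimal threshold depends only on the number of free units (Miller 1969). For other usage distributions, the elapsed times help to predict when units will come back. The dynamic program then has up to $K$ continuous state variables. Stock-based thresholds discard this information, so they are easy to compute and require only the mean usage time.

Jiang (2026) asks how much stock-based thresholds lose by ignoring time. He proves guarantees for non-reusable units and names reusable resources as a direction for future work. For reusable units, Balseiro et al. (2026) determine how fast the loss of the best stock-based policy grows with $K$. Their lower bounds concern stock-based policies, and so do not exclude that a policy with clocks has a much smaller loss. This leads to our question:

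> **Can a policy that tracks usage times do substantially better than one that only counts free units?**

### 1.1. Our Main Results and Contributions

We show that it cannot when capacity is binding. We compare with *dynamic* policies, which see the whole past, and with *informed* policies, which also learn each usage time upon admission.

Our first result holds for every $K$, every demand curve and every usage distribution. An informed policy with average idle capacity $x$ earns at most $1+(2x+1)/K$ times the best stock-based reward (Theorem 1). To gain much from time information, a policy must therefore leave many units unused.

Our second result concerns the loss against the fluid bound as supply and demand grow together. Depending on the demand curve, the stock-based loss can grow logarithmically, like $\sqrt K$, or at intermediate rates. We show that it is always within a factor $3+\varepsilon$ of the least possible loss, up to an additive constant (Theorem 2). The lower bounds of Balseiro et al. (2026) therefore extend to all policies and all usage distributions.

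Our third result identifies the leading term of the optimal loss under smooth demand, and shows that stock-based thresholds attain it (Theorem 3).

| | Demand | Usage times | Competing policies | Stock-based loss ÷ least loss |
|---|---|---|---|---|
| Miller (1969) | any | exponential | dynamic | $1$ |
| Theorem 2 | any | any | informed | $\le 3+\varepsilon$, up to an additive constant |
| Theorem 3(b) | smooth | any | informed | $\le 2^{2/3}+o(1)$ |
| Theorem 3(c) | smooth | Assumption 2 | dynamic | $1+o(1)$ |

**Table 1.** The cost of ignoring time when capacity is binding.

All our results concern reusable units with stationary demand and a common usage distribution. We do not determine the exact ratios in the non-reusable model of Jiang (2026).

### 1.2. Our Techniques

**A backward $K$-unit problem.** Fix a time $t$ and follow only the customers who will still be in service at $t$. They form a counting process that never exceeds $K$. After a time change, this process runs on $[0,1]$, and the usage distribution disappears. After averaging over $t$, its acceptance rate has the same law at every instant.

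**A comparison queue.** From that law we build a birth–death queue whose length plays the role of the stock. A convexity argument shows that its mean length is at most $2x+1$. We then evaluate the optimality equations of the best stock-based policy on this queue.

**Nearly constant departure rates.** For smooth demand, we use Wiener's Tauberian theorem to show that units return at a nearly constant rate under every near-optimal dynamic policy. A potential built from the Airy function then gives the exact constant.

### 1.3. Other Related Literature

**Simple policies for reusable resources.** Balseiro et al. (2026) is the closest work. It gives stock-based loss rates in terms of the local shape of the reward function, including $K^{1/3}$ up to logarithmic factors for smooth demand. Static policies are analyzed by Paschalidis and Tsitsiklis (2000), Levi and Radovanović (2010), Besbes et al. (2022), and Elmachtoub and Shi (2025). Kim and Randhawa (2018) obtain a cube-root loss for pricing in a single-server queue through diffusion control. The idea that free capacity moves much faster than the rest of a large loss system is due to Hunt and Kurtz (1994). To our knowledge, no earlier result compares the stock-based loss with the optimal loss for general usage times.

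**Prophet inequalities and supply-based pricing.** Our backward problem resembles the magician's problem of Alaei (2014) and Jiang et al. (2025), where the acceptance probability must be constant over time. We borrow from that work the idea of assigning the lowest acceptance rates to the states with the least stock. Chawla et al. (2025) and Huang (2026) study stock-based prices for non-reusable items and combinatorial buyers.

**Resource allocation in stationary markets.** Time-independent policies attain optimal worst-case ratios for perishable goods (Kessel et al. 2022) and dynamic matching (Arnosti et al. 2026). Aminian et al. (2026) give guarantees for reusable resources against the fluid bound. Our benchmark is instead the optimal policy on the same instance.

## 2. Problem Formulation

There are $K$ identical units, all free at time $0$. Customers arrive by a Poisson process of rate $\Lambda$, with i.i.d. valuations of finite mean. An accepted customer holds one unit for an independent usage time with distribution $G$ on $(0,\infty)$. We normalize the mean of $G$ to $1$ and write $\bar G=1-G$. The *stock* $X_t$ is the number of free units at time $t$.

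Let $g(\lambda)$ be the largest reward rate obtainable while accepting customers at rate $\lambda$. For welfare, it is attained by a threshold with random tie-breaking. For posted-price revenue, $g$ is the concave envelope of the revenue curve. We assume only that $g$ is continuous and concave on $[0,\Lambda]$, with $g(0)=0$.

A policy $\pi$ chooses a predictable admission rate $\lambda_t\in[0,\Lambda]$, equal to zero when no unit is free. A *dynamic* policy may use the entire past. An *informed* policy may also use the full usage times of the customers already admitted.

**Stock-based Threshold Policies.** Such a policy uses a fixed rate $\lambda_j$ when the stock is $j$, with $\lambda_0=0$. We use the insensitivity theorem of Brumelle (1978): for every $G$ of mean $1$, the long-run law $(\mu_j)$ of the stock is the probability vector solving

$$\lambda_{j+1}\mu_{j+1}=(K-j)\mu_j,\qquad 0\le j<K. \tag{1}$$

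Hence the best stock-based reward, denoted $\mathrm{ST}$, does not depend on $G$.

**Performance Metrics.** The reward of a policy is

$$R(\pi)=\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E\,g(\lambda_t)\,dt .$$

For each policy, fix horizons $T_n\to\infty$ along which this limit is attained and the time-averaged law of $\lambda_t$ converges weakly to some $\nu$. Then $R(\pi)=\int g\,d\nu$. Put

$$m=\int\lambda\,d\nu(\lambda),\qquad x=K-m .$$

We call $x$ the *idle capacity*. It equals the time average of $\mathbb EX_t$ along $(T_n)$, by Lemma 2 below.

In the *scaled model*, $\Lambda=\kappa K$ and $g(\lambda)=Kr(\lambda/K)$, for a fixed $\kappa\ge1$ and a fixed function $r$. We assume that capacity is binding, meaning that the left derivative $p=r'(1-)$ is positive. Define

$$\phi(u)=r(1)+pu-r(1+u)\ge0,\qquad u\in[-1,\kappa-1].$$

The *loss* of a policy against the fluid bound $Kr(1)$ is

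$$L(\pi)=Kr(1)-R(\pi)=px+K\int\phi(\lambda/K-1)\,d\nu(\lambda). \tag{2}$$

Let $L_K^{\mathrm{st}}\ge L_K^{\mathrm{dyn}}\ge L_K^{\mathrm{inf}}$ be the infima of the loss over stock-based, dynamic and informed policies.

## 3. Stock-based Policies and Problem Reformulation

We begin with the optimality equations for stock-based policies. They are classical, and we include a proof in the appendix for completeness. Let $U(c)=\max_{0\le\lambda\le\Lambda}\{g(\lambda)-c\lambda\}$.

**Lemma 1.** *There are thresholds $c_1\ge\dots\ge c_K\ge0$ such that, with $c_j=c_K$ for $j>K$,*

$$Kc_1=\mathrm{ST},\qquad U(c_j)+(K-j)^+c_{j+1}=\mathrm{ST}\quad(j\ge1). \tag{3}$$

*Using a rate that attains $U(c_j)$ at stock $j$ earns $\mathrm{ST}$.*

Set $c_0=0$. By (3), for every $j\ge0$ and $\lambda\in[0,\Lambda]$, with $\lambda=0$ if $j=0$,

$$g(\lambda)\le \mathrm{ST}+c_j\lambda-(K-j)^+c_{j+1}. \tag{4}$$

To apply (4) to a general policy, we need a substitute for the balance equations (1). We first find out which laws $\nu$ a policy can produce.

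### 3.1. Illustration under Deterministic Usage Times

Suppose that every usage time equals $1$. The customers in service at time $t$ are those admitted during $(t-1,t]$. In this window, the policy allocates at most $K$ units and none is returned to the count. If $t$ is uniform over a long horizon, the admission rate at each point of the window has law close to $\nu$.

Thus $\nu$ must be sustainable at all times in a non-reusable $K$-unit problem. For example, $\nu$ must have an atom at zero, since otherwise the count would exceed $K$ with positive probability.

### 3.2. A Set of Conditions for General Usage Times

Let $\nu^{-1}$ be the quantile function of $\nu$. For $u\in[0,1]$, define

$$\Gamma(u)=\int_0^u\nu^{-1}(z)\,dz=\max_{0\le q\le\Lambda}\Big\{qu-\int(q-\lambda)^+d\nu(\lambda)\Big\}. \tag{5}$$

This is the least admission flow that an event of probability $u$ can carry. The function $\Gamma$ is continuous, convex and nondecreasing, with $\Gamma(0)=0$ and $\Gamma(1)=m$.

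**Lemma 2.** *For every informed policy, the time average of $\mathbb EX_t$ along $(T_n)$ converges to $x$. Moreover, there is a continuous function $S:[0,1]\times\mathbb R\to\mathbb R_+$ with the following properties.*

*(i) $S(\tau,k)$ is nonincreasing and $1$-Lipschitz in $k$, and vanishes for $k\ge K$. It satisfies $S(\tau,k)\ge m\tau-k$, with equality for $k\le0$.*

*(ii) For all $k$ and $\tau_1<\tau_2$,*

$$S(\tau_2,k)-S(\tau_1,k)\ge\int_{\tau_1}^{\tau_2}\Gamma\big(S(\tau,k-1)-S(\tau,k)\big)\,d\tau .$$

Here $S(\tau,k)$ is the limiting value of $\mathbb E(N_\tau-k)^+$ for the backward counting process $N$. The distribution $G$ appears in neither condition.

## 4. A Reduced Queue and the Guarantee for General Demand

Throughout this section we fix an informed policy, with its $\nu$, $\Gamma$ and $x$.

### 4.1. Reduction to a Single Queue

We first remove the time variable from Lemma 2.

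**Lemma 3.** *There is a nondecreasing $1$-Lipschitz function $W:\mathbb R\to\mathbb R_+$ such that $W(y)=0$ for $y\le0$, $W(y)\ge y-x$ for all $y$, and*

$$\Gamma\big(W(y+1)-W(y)\big)\le K\,W'(y)\quad\text{for almost every }y. \tag{6}$$

Now consider a queue that grows at the constant rate $K$. It shrinks at rates drawn from $\nu$, with lower rates assigned to shorter lengths. Formally, for $z\in[0,1]$ let

$$\Psi(z)=\max\{u\in[0,1]:\Gamma(u)\le Kz\}.$$

The function $\Psi$ is nondecreasing, and it is concave because $\Gamma$ is convex. Also $\Psi(z)\ge z$, because $\Gamma(z)\le mz\le Kz$. Define

$$s_{-1}=0,\qquad s_j=\Psi(s_{j-1}),\qquad B=\sum_{j\ge0}(1-s_j).$$

The $s_j$ are the cumulative probabilities of the queue length, and $B$ is its mean. The next bound is the main step of the paper.

**Proposition 1.** $B\le2x+1$.

*Proof.* Let $\Psi^j$ denote the $j$-fold iterate of $\Psi$. For an integer $J\ge1$, put

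$$\Theta_J(z)=\sum_{j=0}^{J-1}\big(1-\Psi^j(z)\big).$$

Each iterate is concave and nondecreasing, so $\Theta_J$ is convex and nonincreasing. Moreover,

$$0\le\Theta_J(z)\le J(1-z),\qquad \Theta_J(z)\le1-z+\Theta_J(\Psi(z)).$$

By (6), we have $\int_0^1W'(y+s)\,ds\le\Psi(W'(y))$ for almost every $y$. Write $v(y)=\Theta_J(W'(y))$. Monotonicity of $\Theta_J$ and Jensen's inequality give

$$v(y)\le1-W'(y)+\Theta_J\Big(\int_0^1W'(y+s)\,ds\Big)\le1-W'(y)+\int_0^1v(y+s)\,ds .$$

Lemma 3 implies $\int_{-1}^\infty(1-W')\le1+x$. In particular, $v$ is integrable on $[-1,\infty)$. Integrating the last display over this range yields

$$\int_0^1\int_{-1}^{-1+s}v(y)\,dy\,ds\le1+x .$$

On $(-1,0)$ we have $W'=0$, so the left side equals $\Theta_J(0)/2$. Finally, $\Theta_J(0)\uparrow1+B$ as $J\to\infty$. ∎

In particular, $s_j\to1$. Let $\mu_j=s_j-s_{j-1}$, and let $\bar\lambda_j$ be the average of $\nu^{-1}$ over $(s_{j-1},s_j)$. We take $\bar\lambda_j=0$ if $\mu_j=0$. Then $\sum_j\mu_j=1$ and $\sum_jj\mu_j=B$.

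Since $\bar\lambda_j\mu_j=\Gamma(s_j)-\Gamma(s_{j-1})$ and $\Gamma(s_j)=\min\{Ks_{j-1},m\}$, we obtain

$$\bar\lambda_0=0,\qquad e_j:=K\mu_j-\bar\lambda_{j+1}\mu_{j+1}\ge0,\qquad\sum_{j\ge0}e_j=x. \tag{7}$$

These relations are our substitute for (1).

### 4.2. Establishing the Guarantee

**Theorem 1.** *For every $K$, $g$ and $G$, every informed policy $\pi$ with idle capacity $x$ satisfies*

$$R(\pi)\le\Big(1+\frac{2x+1}{K}\Big)\,\mathrm{ST}.$$

*Proof.* By Jensen's inequality, $R(\pi)\le\sum_j\mu_jg(\bar\lambda_j)$. Apply (4) to each term and then use (7):

$$R(\pi)\le\mathrm{ST}+\sum_{j\ge0}c_{j+1}\big(\bar\lambda_{j+1}\mu_{j+1}-(K-j)^+\mu_j\big)\le\mathrm{ST}+\sum_{j\ge0}j\,\mu_j\,c_{j+1}. \tag{8}$$

Since $c_{j+1}\le c_1=\mathrm{ST}/K$, the last sum is at most $B\cdot\mathrm{ST}/K$. Proposition 1 completes the proof. ∎

This argument bounds every threshold by the largest one. In a large market, all but a bounded number of thresholds are at most about $p$.

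**Lemma 4.** *In the scaled model, for every $\delta>0$ there is an integer $J$ such that $c_J\le p+\delta$ for all sufficiently large $K$.*

**Theorem 2.** *In the scaled model, for every $\varepsilon>0$ there is a constant $C$, depending only on $r$ and $\varepsilon$, such that for all $K$ and all $G$,*

$$L_K^{\mathrm{st}}\le(3+\varepsilon)L_K^{\mathrm{inf}}+C .$$

*Moreover, $L_K^{\mathrm{inf}}\ge p/(1+\kappa)$. Hence $L_K^{\mathrm{st}}=\Theta(L_K^{\mathrm{inf}})$, uniformly in $G$.*

*Proof.* Apply Lemma 4 with $\delta=\varepsilon p/2$, and let $K$ be large. We have $c_1\le r(1)$, so the terms with $j<J$ contribute at most $Jr(1)$ to the last sum in (8). The other terms contribute at most $(p+\delta)B$. Therefore

$$L_K^{\mathrm{st}}\le L(\pi)+(p+\delta)(2x+1)+Jr(1).$$

By (2), $x\le L(\pi)/p$. This gives the first claim, since the finitely many smaller values of $K$ can be absorbed into $C$.

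For the second claim, note that $\lambda_t\le\kappa KX_{t-}$. Averaging gives $K-x\le\kappa Kx$, so $x\ge1/(1+\kappa)$. Now use (2). ∎

## 5. Exact Asymptotics under Smooth Demand

We now work in the scaled model with $G$ fixed and $K\to\infty$.

**Assumption 1.** $\kappa>1$, and $\phi(u)=\frac\sigma2u^2+o(u^2)$ as $u\to0$, for some $\sigma>0$.

Since $\phi$ is convex on a compact interval, this implies $\phi(u)=\Theta(u^2)$ on its whole domain.

**Assumption 2.** $G$ has a density $f$ whose hazard rate $h=f/\bar G$ satisfies $\int\sqrt h\,f<\infty$.

This covers all bounded hazard rates, including phase-type and lognormal laws. It also covers uniform laws, and gamma and Weibull laws with shape above $1/3$.

Let $-a_0=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$. For $p'>0$, define

$$A(p')=a_0\,(2\sigma p'^2)^{1/3}.$$

We use three lemmas. The first constructs a good stock-based policy, and the second gives a matching potential.

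**Lemma 5.** *Under Assumption 1, $L_K^{\mathrm{st}}\le(A(p)+o(1))K^{1/3}$.*

**Lemma 6.** *Suppose Assumption 1 holds, and fix $p',\varepsilon>0$. For all large $K$ there are numbers $(b_j)_{j\ge-1}$ with $\sup_j|b_j|=O(K^{-1/3})$ such that, for all $j\ge0$ and $u\in[-1,\kappa-1]$,*

$$p'j+K\phi(u)+Kb_j-K(1+u)b_{j-1}\ge(A(p')-\varepsilon)K^{1/3}. \tag{9}$$

Inequality (9) corresponds to units returning at rate exactly $K$. Under a dynamic policy, they return at rate $D_t$, the sum of $h(\text{elapsed usage time})$ over the customers in service. The third lemma shows that the difference is negligible. For a process $Z$, write

$$\|Z\|=\limsup_n\frac1{T_n}\int_0^{T_n}\mathbb E|Z_t|\,dt .$$

**Lemma 7.** *Under Assumptions 1 and 2, every sequence of dynamic policies with loss $O(K^{1/3})$ satisfies $\|D-K\|=o(K^{2/3})$.*

**Theorem 3.** *Suppose Assumption 1 holds.*

*(a) $L_K^{\mathrm{st}}=(A(p)+o(1))K^{1/3}$.*

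*(b) For every $G$, $L_K^{\mathrm{inf}}\ge(2^{-2/3}A(p)-o(1))K^{1/3}$.*

*(c) If $G$ satisfies Assumption 2, then $L_K^{\mathrm{dyn}}=(A(p)+o(1))K^{1/3}$.*

*Proof.* By Lemma 5, it suffices to prove the lower bounds for policies with loss $O(K^{1/3})$. By (2), such policies have $x=O(K^{1/3})$.

For (c), use Lemma 6 with $p'=p$, and let $H(j)=\sum_{i<j}b_i$. The drift of $H(X_t)$ is $D_tb_{X_t}-\lambda_tb_{X_t-1}$. For fixed $K$, the process $H(X_t)$ is bounded, so the expected drift has time average zero. Evaluate (9) at $j=X_t$ and $u=\lambda_t/K-1$, and average. By (2),

$$L(\pi)+\|D-K\|\sup_j|b_j|\ge(A(p)-\varepsilon)K^{1/3}.$$

The second term is $o(K^{1/3})$ by Lemma 7. Since $\varepsilon$ is arbitrary, (c) follows.

For (a), recall that $L_K^{\mathrm{st}}$ does not depend on $G$. Apply (c) to the exponential distribution and use Lemma 5.

For (b), use Lemma 6 with $p'=p/2$. Evaluate (9) at $(j,\bar\lambda_j/K-1)$ and sum with the weights $\mu_j$ of Section 4.1. By (7) and Jensen's inequality,

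$$\frac p2B+K\int\phi(\lambda/K-1)\,d\nu+\sum_{j\ge0}b_je_j\ge(A(p/2)-\varepsilon)K^{1/3}.$$

By Proposition 1 and (2), the first two terms total at most $L(\pi)+p/2$. The third is at most $x\sup_j|b_j|=O(1)$. Finally, $A(p/2)=2^{-2/3}A(p)$. ∎

## 6. Concluding Remarks

For reusable units with binding capacity, counting free units gives the optimal order of loss for every demand curve and every usage distribution. Under Assumptions 1 and 2, it also gives the optimal constant among dynamic policies. The optimal thresholds solve the recursion (3) and use only the mean usage time.

We do not claim that the factors $3$ and $2^{2/3}$ are tight. Deterministic usage times are the natural case in which to look for the exact value of a clock. It also remains open whether Theorem 2 extends to customer classes with different usage distributions, where (1) no longer applies, or to networks of resources.

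## Appendix A. Missing Proofs of Section 3

### A.1. Proof of Lemma 1

The function $U$ is continuous, nonnegative and nonincreasing on $\mathbb R$. For a parameter $V\ge0$, define

$$c_1=V/K,\qquad c_{j+1}=\frac{V-U(c_j)}{K-j}\quad(1\le j<K).$$

By induction, each $c_j$ is continuous and nondecreasing in $V$. Thus $U(c_K)-V$ is continuous, is nonnegative at $V=0$, and tends to $-\infty$. Choose $V$ to be a root. Then (3) holds with $V$ in place of $\mathrm{ST}$.

Write $U_0=0$ and $U_k=U(c_k)$ for $k\ge1$. Subtracting consecutive equations gives

$$U_k-U_{k-1}=c_k+(K-k)(c_k-c_{k+1}),\qquad1\le k\le K. \tag{10}$$

Suppose that the smallest $c_k$ is negative. Then the right side of (10) is negative and the left side is nonnegative, a contradiction. Hence all thresholds are nonnegative.

For monotonicity, we use downward induction from $k=K$, where $c_K=c_{K+1}$. Suppose $k\ge2$ and $c_k\ge c_{k+1}$. If $c_k>0$, then (10) gives $U_k>U_{k-1}$, so $c_k<c_{k-1}$. If $c_k=0$, then $c_k\le c_{k-1}$ by nonnegativity.

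Finally, take any stock-based policy. By (4) with $V$ in place of $\mathrm{ST}$, and by (1),

$$\sum_j\mu_jg(\lambda_j)\le V+\sum_j\mu_j\big(c_j\lambda_j-(K-j)c_{j+1}\big)=V .$$

Equality holds if each $\lambda_j$ with $j\ge1$ attains $U(c_j)$. Hence $V=\mathrm{ST}$. ∎

### A.2. Proof of Lemma 2

Set $\lambda_t=0$ for $t<0$. We work in the filtration that reveals each usage time upon admission. Since $G$ has mean $1$, each $\tau\in(0,1]$ determines a unique $a(\tau)\ge0$ with $\int_{a(\tau)}^\infty\bar G=\tau$.

For a time $t$, let $N^t_\tau$ count the customers admitted by time $t-a(\tau)$ who are still in service at $t$. Put $N_0^t=0$. Then $N^t_\tau\le N^t_1=K-X_t\le K$.

A customer admitted at time $s$ is still in service at $t$ with probability $\bar G(t-s)$, independently of the past. Such admissions therefore have intensity $\lambda_s\bar G(t-s)$. Under the substitution $s=t-a(\tau)$, we have $d\tau=\bar G(t-s)\,ds$. Hence the counting process $\tau\mapsto N_\tau^t$ has intensity $\lambda_{t-a(\tau)}$.

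Define

$$S_T(\tau,k)=\frac1T\int_0^T\mathbb E(N^t_\tau-k)^+\,dt .$$

A jump of $N^t$ raises $(N^t_\tau-k)^+$ by $\xi=(N^t_\tau+1-k)^+-(N^t_\tau-k)^+\in[0,1]$. Thus, for almost every $\tau$,

$$\partial_\tau S_T(\tau,k)=\frac1T\int_0^T\mathbb E\big[\lambda_{t-a(\tau)}\,\xi\big]\,dt. \tag{11}$$

We bound the right side using three facts:

- For $q\in[0,\Lambda]$, we have $\lambda\xi\ge q\xi-(q-\lambda)^+$.
- The time average of $\mathbb E\xi$ is $S_T(\tau,k-1)-S_T(\tau,k)$.
- Shifting time by $a$ changes the average of a $[0,\Lambda]$-valued function by at most $\Lambda\min\{1,a/T\}$.

Let $\Gamma_T$ be defined by (5) from the time-averaged law of $\lambda_t$ on $[0,T]$. Maximizing over $q$ gives

$$\partial_\tau S_T(\tau,k)\ge\Gamma_T\big(S_T(\tau,k-1)-S_T(\tau,k)\big)-\Lambda\min\{1,a(\tau)/T\}. \tag{12}$$

The functions $S_T$ are $\Lambda$-Lipschitz in $\tau$ and $1$-Lipschitz in $k$. Along a subsequence of $(T_n)$, they converge locally uniformly to a continuous function $S$. Weak convergence and (5) give $\Gamma_{T_n}\to\Gamma$ uniformly. Integrating (12) and passing to the limit proves (ii). The error term vanishes by bounded convergence.

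For $k\le0$ we have $\xi=1$, so (11) gives $S_{T_n}(\tau,k)\to m\tau-k$. The case $\tau=1$, $k=0$ proves the claim about $\mathbb EX_t$. The rest of (i) follows from $N^t_\tau\le K$ and $(N-k)^+\ge N-k$. ∎

## Appendix B. Missing Proofs of Section 4

### B.1. Proof of Lemma 3

Define

$$W(y)=\min_{0\le\tau\le1}S(\tau,K\tau-y).$$

By Lemma 2(i), $W$ is nonnegative, nondecreasing and $1$-Lipschitz. Also $W(y)\ge\min_\tau(y-x\tau)=y-x$. For $y\le0$, the choice $\tau=1$ gives $W(y)=0$.

The minimum is always attained at some $\tau>0$. We have just seen this for $y\le0$. For $y>0$, the choice $\tau=0$ gives the value $y$, while $\tau=\min\{1,y/K\}$ gives $y-x\tau\le y$.

Fix a point $y$ where $W$ is differentiable. Let $\tau>0$ be a minimizer and put $k=K\tau-y$. For $0<\delta<\tau$, the definition of $W$ gives $W(y-K\delta)\le S(\tau-\delta,k)$. Hence, by Lemma 2(ii),

$$W(y)-W(y-K\delta)\ge\int_{\tau-\delta}^\tau\Gamma\big(S(\tau',k-1)-S(\tau',k)\big)\,d\tau' .$$

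Dividing by $\delta$ and letting $\delta\downarrow0$, we obtain

$$KW'(y)\ge\Gamma\big(S(\tau,k-1)-S(\tau,k)\big).$$

Now $S(\tau,k)=W(y)$ and $S(\tau,k-1)\ge W(y+1)$. Since $\Gamma$ is nondecreasing, (6) follows. ∎

### B.2. Proof of Lemma 4

Since $r'(1-)=p$, there is $z\in(0,1)$ with

$$\eta:=r(z)-r(1)+(p+\delta)(1-z)>0 .$$

For $c\ge p+\delta$, testing the rate $Kz$ in the definition of $U$ gives $U(c)+Kc\ge Kr(1)+K\eta$.

Let $J=\lceil3r(1)/\eta\rceil$ and $K>\max\{J,2Jr(1)/\eta\}$. Suppose that $c_J>p+\delta$. Then $c_j>p+\delta$ for every $1\le j\le J$. Using (3), $\mathrm{ST}\le Kr(1)$ and $c_j\le r(1)$, we get

$$(K-j)(c_j-c_{j+1})=U(c_j)+(K-j)c_j-\mathrm{ST}\ge K\eta-Jr(1)\ge K\eta/2 .$$

Thus $c_1-c_{J+1}\ge J\eta/2>r(1)$. This contradicts $0\le c_{J+1}\le c_1\le r(1)$. ∎

## Appendix C. Missing Proofs of Section 5

We use the following standard facts (Olver et al. 2010, Chapter 9). The Airy function solves $\mathrm{Ai}''(y)=y\,\mathrm{Ai}(y)$. It has a simple zero at $-a_0$ and is positive on $(-a_0,\infty)$. As $y\to\infty$, it decays faster than exponentially, and $-\mathrm{Ai}'(y)/\mathrm{Ai}(y)\sim\sqrt y$.

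### C.1. Proof of Lemma 5

Fix $Y>0$. Let $\psi(y)=\mathrm{Ai}(y-a_0)$ on $[0,Y]$, and $\psi(y)=\psi(Y)e^{-(y-Y)}$ for $y>Y$. Integration by parts and the decay of $\mathrm{Ai}$ give

$$Q_Y:=\frac{\int_0^\infty(\psi'^2+y\psi^2)}{\int_0^\infty\psi^2}\longrightarrow a_0\qquad(Y\to\infty).$$

The ratio $\psi'/\psi$ is bounded below, and $|\psi'/\psi|\le C(1+1/y)$. Here and below, $C$ denotes constants that do not depend on $K$.

Put $\ell=(2\sigma K/p)^{1/3}$ and $y_j=(j+1)/\ell$. Consider the stock-based policy

$$\lambda_j=(K-j+1)\frac{\psi(y_{j-1})^2}{\psi(y_j)^2},\qquad0\le j\le K .$$

We have $\lambda_0=0$ and $\lambda_j\le Ke^{C/\ell}\le\kappa K$ for large $K$, so the policy is feasible. By (1), its stock distribution satisfies $\mu_j\propto\psi(y_j)^2$.

Let $u_j=\lambda_j/K-1$. Since $\ell^2/K\to0$, we have $\ell u_j\to-2\psi'(y)/\psi(y)$ whenever $y_j\to y\notin\{0,Y\}$. In addition,

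$$|u_j|\le\frac C{j+1}+\frac C\ell+\frac jK,\qquad\text{so}\qquad\ell|u_j|\le C\Big(\frac1{y_j}+1+y_j\Big).$$

As $\phi(u)\le Cu^2$, it follows that $\psi(y_j)^2\ell^2\phi(u_j)\le Ce^{-y_j}$. We can therefore apply dominated convergence to the Riemann sums in (2):

$$p\sum_jj\mu_j+K\sum_j\mu_j\phi(u_j)=(1+o(1))\,\frac{p\ell\int y\psi^2+(2\sigma K/\ell^2)\int\psi'^2}{\int\psi^2}.$$

Since $2\sigma K/\ell^2=p\ell=(2\sigma p^2K)^{1/3}$, the loss is $(Q_Y+o(1))(2\sigma p^2K)^{1/3}$. Let $Y\to\infty$. ∎

### C.2. Proof of Lemma 6

Fix $a\in(0,a_0)$ and $\eta>0$. For $y\ge(a-a_0)/2$, define

$$w(y)=-\frac{\mathrm{Ai}'(y-a)}{\mathrm{Ai}(y-a)} .$$

The Airy equation gives $y+w'-w^2=a$. Because $w(y)\sim\sqrt y$, there is $Y>0$ with $w'(Y)\le\eta$. Redefine $w(y)=w(Y)$ for $y>Y$. The new function is bounded and Lipschitz, and almost everywhere

$$w'(y)\ge a-\eta-y+w(y)^2. \tag{13}$$

For $y>Y$, this holds because $y-w(Y)^2\ge Y-w(Y)^2=a-w'(Y-)$.

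Let $\ell=(2\sigma K/p')^{1/3}$, $w_j=w(j/\ell)$ and $b_j=2\sigma w_j/\ell$. Integrating (13) over $[(j-1)/\ell,j/\ell]$ gives, uniformly in $j\ge0$,

$$K(b_j-b_{j-1})\ge p'\ell\big(a-\eta-j/\ell+w_{j-1}^2-o(1)\big).$$

Since $\phi(u)=\Theta(u^2)$, any minimizer of $\phi(u)-ub$ tends to $0$ as $b\to0$. By Assumption 1, the minimum is therefore $-(1+o(1))b^2/(2\sigma)$. Uniformly in $j$ and $u$, this yields

$$K\big(\phi(u)-ub_{j-1}\big)\ge-p'\ell\big(w_{j-1}^2+o(1)\big).$$

Add the last two displays and the term $p'j$. The left side of (9) is then at least $(a-\eta-o(1))(2\sigma p'^2K)^{1/3}$. Take $a$ close to $a_0$ and $\eta$ small. ∎

### C.3. Proof of Lemma 7

Put $u_t=\lambda_t/K-1$, so that $u_t=-1$ for $t<0$. Extend $f$ and $\bar G$ by zero to negative arguments. For $k\in L^1(\mathbb R)$, write $(k*u)_t=\int k(a)u_{t-a}\,da$.

The seminorm $\|\cdot\|$ is invariant under time shifts of bounded processes. By dominated convergence, $\|k*u\|\le\|k\|_{L^1}\|u\|$. From (2), $\phi(u)=\Theta(u^2)$ and the Cauchy–Schwarz inequality,

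$$x=O(K^{1/3}),\qquad\|u\|=O(K^{-1/3}). \tag{14}$$

**Step 1: replacing sums by convolutions.** Let $(t_i,L_i)$ be the admission and usage times, let $L\sim G$, and let $F\ge0$. The sum $\sum_{t_i\le t}F(t-t_i,L_i)$ has compensator $\int_0^\infty\lambda_{t-a}\,\mathbb EF(a,L)\,da$.

By the compensation formula and the martingale isometry for marked point processes (Brémaud 1981), the expected absolute difference between the two is at most

$$\min\Big\{2\kappa K\int_0^\infty\mathbb EF(a,L)\,da,\ \Big(\kappa K\int_0^\infty\mathbb EF(a,L)^2\,da\Big)^{1/2}\Big\}. \tag{15}$$

For $F(a,L)=\mathbf 1\{L>a\}$, the sum is $K-X_t$ and the compensator is $K+K(\bar G*u)_t$. Hence

$$K\|\bar G*u\|\le x+\sqrt{\kappa K}=O(\sqrt K). \tag{16}$$

For $F(a,L)=h(a)\mathbf 1\{L>a\}$, the sum is $D_t$ and the compensator is $K+K(f*u)_t$. Split $F$ according to whether $h(a)\le M:=K^{2/3}$. Assumption 2 and dominated convergence give

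$$\int_{h\le M}hf=o(M^{1/2}),\qquad\int_{h>M}f=o(M^{-1/2}).$$

Apply the second bound in (15) to the part with $h\le M$, and the first bound to the rest. This gives

$$\|D-K-K(f*u)\|=o(K^{2/3}). \tag{17}$$

**Step 2: the Tauberian argument.** Wiener's theorem (Wiener 1932) states that if the Fourier transform of a function in $L^1(\mathbb R)$ has no real zero, then the translates of that function span a dense subspace of $L^1(\mathbb R)$.

The transform of $\bar G$ equals $1$ at $\omega=0$, and equals $(1-\hat f(\omega))/(i\omega)$ elsewhere. Since $f$ is a probability density, $|\hat f(\omega)|<1$ for $\omega\ne0$. The theorem therefore applies to $\bar G$.

Given $\varepsilon>0$, choose finitely many $\beta_l,z_l\in\mathbb R$, independent of $K$, such that

$$\Big\|f-\sum_l\beta_l\,\bar G(\cdot-z_l)\Big\|_{L^1}\le\varepsilon .$$

By (14) and (16),

$$\|f*u\|\le\varepsilon\|u\|+\sum_l|\beta_l|\,\|\bar G*u\|\le C\varepsilon K^{-1/3}+O(K^{-1/2}),$$

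where $C$ does not depend on $\varepsilon$. Hence $K\|f*u\|=o(K^{2/3})$. Together with (17), this proves the lemma. ∎
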